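\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\overset{d}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The heat flow and the zeros of the GAF]{The heat flow and the zeros of the GAF, up to the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Ho, Jalowy, and Kabluchko showed that at each fixed time $|\tau|<1$, the heat flow preserves the law of the zeros of the Gaussian analytic function (GAF), up to scaling. They conjectured that each zero moves analytically for all real $\tau\in(-1,1)$. We prove this conjecture and extend their invariance theorem to whole trajectories on the closed interval $[-1,1]$. Each trajectory is a straight line plus $\sqrt{1-\tau^2}$ times a stationary fluctuation, and the deviation from linear motion has tail $\exp(-r^{4+o(1)})$. The main tool is a deterministic estimate, which shows that no zero of an entire function of order 2 and finite type can escape to infinity under the heat flow.

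We then consider arbitrary i.i.d.\ coefficients with mean zero and finite variance. The zeros still follow straight lines up to the critical time. Their invariance at a single nonzero time forces the coefficients to be Gaussian, while a Gaussian limit always appears at the critical time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies how the zeros of an entire function move under the heat flow. Our principal example is the plane \emph{Gaussian analytic function} (GAF) \cite{HKPV},
\[
G(z)=\sum_{n=0}^\infty\xi_ne_n(z),\qquad e_n(z)=\frac{z^n}{\sqrt{n!}},
\]
with independent standard complex Gaussian coefficients $\xi_n$. We write $F_\tau=e^{-\tau D^2/2}F$, where $D=d/dz$, and we let $\cZ(F)$ denote the zeros of $F$, with multiplicity. For complex $|\tau|<1$, put
\[
(V_\tau F)(z)=(1-|\tau|^2)^{1/4}e^{\bar\tau z^2/2}F_\tau\big(z\sqrt{1-|\tau|^2}\big).
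\]
The main theorem of Hall, Ho, Jalowy, and Kabluchko \cite[Theorem 1.1]{HHJK} says that for each fixed $|\tau|<1$,
\begin{equation}\label{eq:old}
V_\tau G\eqd G,\qquad\text{and hence}\qquad\frac{\cZ(G_\tau)}{\sqrt{1-|\tau|^2}}\eqd\cZ(G).
\end{equation}
They also consider the GAF $G^a$ conditioned to vanish at $a$, and the zero $z^a(\tau)$ of $G^a_\tau$ that starts at $a$. They show \cite[Theorem 1.3]{HHJK} that
\begin{equation}\label{eq:oldline}
z^a(\tau)\eqd a+\tau\bar a+z^0(\tau),
\end{equation}
where the two sides are defined only in random neighborhoods of $\tau=0$. They conjecture that for real $\tau$, the function $z^a$ is defined and real analytic on all of $(-1,1)$.

We prove this conjecture, extend both \eqref{eq:old} and \eqref{eq:oldline} to whole trajectories on $[-1,1]$, and determine what remains of them for non-Gaussian coefficients.

\subsection{Heat flow on entire functions}

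A trajectory can break down in two ways: the zero can collide with another zero, or it can escape to infinity. Collisions will be excluded by counting dimensions. Escape turns out to be impossible for deterministic reasons.

We say that an entire function $F$ has \emph{type at most $\sigma$} if $|F(z)|\le C_\eps e^{(\sigma+\eps)|z|^2}$ for every $\eps>0$. Then $F_\tau$ is defined for $|\tau|<1/(2\sigma)$ \cite[Theorem 2.2]{HHJK}. A \emph{time path} of length $L$ is a $1$-Lipschitz map $\tau:[0,L]\to\C$. A \emph{branch} of $F$ along the path is a continuous function $\gamma$, defined on a subinterval, with $F_{\tau(t)}(\gamma(t))=0$. Branches are allowed to pass through multiple zeros.

\begin{theorem}\label{thm:det}
Fix a time path of length $L$.
\begin{enumerate}
\item If $p$ is a polynomial of degree $n\ge1$, every branch of $p$ on $[0,L]$ satisfies
\[
|\gamma(L)-\gamma(0)|\le4\sqrt{nL\log n}.
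\]
\item If $F\not\equiv0$ has type at most $\sigma$ and the path lies in $\{|\tau|<1/(2\sigma)\}$, every branch of $F$, even one defined at a single time, extends to all of $[0,L]$.
\end{enumerate}
\end{theorem}

The example $p(z)=z^n$, where the extreme zeros travel a distance asymptotic to $2\sqrt{nL}$, shows that Point 1 is optimal up to a factor of order $\sqrt{\log n}$.

The local dynamics of the zeros is well understood; see Csordas, Smith, and Varga \cite{CSV}, Polymath \cite[Section 3]{Poly}, Papanicolaou, Kallitsi, and Smyrlis \cite{PKS}, and \cite[Section 5]{HHJK}. There has also been much recent progress on the heat flow conjecture of Hall and Ho \cite{HH}; see \cite{HHJK2,Ass,Jal} and the proof by Hall and Vu \cite{HV}. Those results describe limiting distributions of zeros and, as noted in \cite[Remark 1.8]{HV}, do not control individual zeros.

\subsection{Heat flow on the Gaussian analytic function}

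For $s\in\R$, let $A_s$ be the diagonal element of $SL(2;\R)$ given by
\[
A_s(x+iy)=e^sx+ie^{-s}y,\qquad\text{that is,}\qquad A_sz=z\cosh s+\bar z\sinh s.
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a GAF.
\begin{enumerate}
\item Almost surely, $G_\tau$ has only simple zeros for every $\tau\in(-1,1)$, and there are real analytic functions $z_j:(-1,1)\to\C$ such that $\cZ(G_\tau)=\{z_j(\tau)\}_j$ for every such $\tau$.
\item Almost surely, every $z_j$ extends continuously to $[-1,1]$, with $z_j(1)\in\R$ and $z_j(-1)\in i\R$.
\item Put $\zeta_j=(z_j(1)+z_j(-1))/2$ and define $\eta_j:\R\to\C$ by
\begin{equation}\label{eq:bridge}
z_j(\tau)=\zeta_j+\tau\bar\zeta_j+\sqrt{1-\tau^2}\,\eta_j(s),\qquad\tau=\tanh s.
\end{equation}
Then $\{\zeta_j\}_j$, counted with multiplicity, is a point process of intensity $1/\pi$, and for all $s\in\R$ and $b\in\C$,
\begin{equation}\label{eq:inv}
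\big\{\big(A_s\zeta_j+b,\ \eta_j(s+\cdot)\big)\big\}_j\eqd\big\{(\zeta_j,\eta_j)\big\}_j.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\cZ(V_\tau G)=\{A_s\zeta_j+\eta_j(s)\}_j$, the statement about zeros in \eqref{eq:old} is a one-time marginal of \eqref{eq:inv}. (We do use \eqref{eq:old} in the proof. Every other diameter of the unit disk reduces to the real one by a rotation.) It is observed in \cite[Section 1.3]{HHJK} that the zeros of the GAF are not invariant under $SL(2;\R)$ and follow its action only approximately. By contrast, the points $\zeta_j$ follow the action of $A_s$ exactly, and their law is invariant under it. Theorem \ref{thm:palm} below shows that the invariance of the function $G$ itself also persists when it is viewed from a moving zero.

The next theorem contains the conjecture of \cite{HHJK} and measures the error term in \eqref{eq:oldline}.

\begin{theorem}\label{thm:tagged}
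Fix $a\in\C$.
\begin{enumerate}
\item Almost surely, $z^a$ is real analytic on $(-1,1)$ and extends continuously to $[-1,1]$. The identity \eqref{eq:oldline} holds between random elements of $C[-1,1]$.
\item There are absolute constants $c,C>0$ such that for $r\ge3$,
\[
e^{-Cr^4}\le\P\Big(\max_{-1\le\tau\le1}|z^0(\tau)|>r\Big)\le Ce^{-c(r/\log r)^4}.
\]
\item For every $\eps>0$, almost surely as $\tau\uparrow1$,
\[
z^a(\tau)-z^a(1)=O\Big(\sqrt{1-\tau}\,\big(\log\log\tfrac1{1-\tau}\big)^{1/4+\eps}\Big).
\]
With positive probability, this difference is not $o(\sqrt{1-\tau})$.
\end{enumerate}
\end{theorem}

The exponent $4$ in Point 2 is therefore sharp. It is also the exponent of the hole probability \cite{ST}. We do not know whether the logarithms in Theorem \ref{thm:det} and in Point 2 can be removed.

\subsection{General coefficients}

Now let $F=\sum_n\xi_ne_n$, where the $\xi_n$ are i.i.d.\ with
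\begin{equation}\label{eq:moments}
\E\xi_0=0,\qquad\E|\xi_0|^2=1.
\end{equation}
We call $\xi_0$ Gaussian if $(\Re\xi_0,\Im\xi_0)$ is a possibly degenerate Gaussian vector. Let $G^{\xi}$ be the series whose i.i.d.\ coefficients are centered Gaussian with the same second moments as $\xi_0$. It is a GAF when $\E\xi_0^2=0$. Put $\psi(x)=\sqrt{\log(x+16)}\,\log\log(x+16)$.

\begin{theorem}\label{thm:gen}
Assume \eqref{eq:moments}.
\begin{enumerate}
\item Almost surely, there is a finite $C$ such that every branch $z$ of $F$ on $(-1,1)$ extends continuously to $[-1,1]$, with $z(1)\in\R$, $z(-1)\in i\R$, and
\[
\max_{-1\le\tau\le1}\big|z(\tau)-z(0)-\tau\overline{z(0)}\big|\le C\psi(|z(0)|).
\]
If $\xi_0$ has a density on $\C$, Point 1 of Theorem \ref{thm:main} holds for $F$.
\item Let $|\omega|=1$. As $t\uparrow1$, the function $V_{t\omega}F$ converges in distribution, in the topology of locally uniform convergence, to $G^\xi$ if $\omega=\pm1$ and to a GAF otherwise. The zeros converge accordingly.
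\item Fix $0<|\tau|<1$. Then $\cZ(V_\tau F)\eqd\cZ(F)$ if and only if $\xi_0$ is Gaussian and either $\tau$ is real or $\E\xi_0^2=0$.
\end{enumerate}
\end{theorem}

Point 2 is a counterpart for the heat flow of the universality results of Ledoan, Merkli, and Starr \cite{LMS} and Starr \cite{Starr} for isometries. Point 3 is a converse to \eqref{eq:old}.

\section{Zeros of entire functions of order at most 2}

In this section, we prove Theorem \ref{thm:det}. No randomness is involved.

\subsection{Basic properties of the heat flow}

Let $F$ have type at most $\sigma$. By \cite[Theorem 2.2]{HHJK}, $F_\tau(z)$ is jointly holomorphic for $|\tau|<1/(2\sigma)$, and $\partial_\tau F_\tau=-F_\tau''/2$. If $\nu$ is the standard Gaussian measure on $\R$, then
\begin{equation}\label{eq:gauss}
F_\tau(z)=\int F(z+x\sqrt{-\tau})\,d\nu(x).
\end{equation}
This is immediate for monomials and follows in general by dominated convergence; compare \cite[Theorem 2.3]{HHJK}. Thus, for $\tau$ in a compact subset of the disk, we have a uniform bound $|F_\tau(z)|\le K_0e^{K_0|z|^2}$. Comparing Taylor series in $\tau'$ gives $(F_\tau)_{\tau'}=F_{\tau+\tau'}$ whenever both sides are defined. In particular, $F_\tau\not\equiv0$ if $F\not\equiv0$.

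\subsection{The polynomial case}

We will need to control not only the zeros of a polynomial but also points that stay close to clusters of zeros.

\begin{definition}
Let $\delta>0$. A point $z$ is \emph{$\delta$-remote} for a polynomial $p\not\equiv0$ if, for each $m\ge1$, the open disk of radius $m\delta$ around $z$ contains fewer than $m$ zeros of $p$.
\end{definition}

These are the good points in Cartan's lemma on the minimum modulus \cite[Lecture 11]{Levin}. We construct a moving line of such points.

\begin{lemma}\label{lem:barrier}
Let $p\not\equiv0$ have degree at most $n$, where $n\ge1$, and fix a time path of length $L$. Suppose $\gamma:[0,L]\to\C$ is continuous and there is no $t$ for which $\gamma(t)$ is $\delta$-remote for $p_{\tau(t)}$. Then
\[
|\gamma(L)-\gamma(0)|\le4n\delta+\frac{L\log n}{\delta}.
\]
\end{lemma}

\begin{proof}
We may assume that the degree is exactly $n$. A rotation of $z$ only rotates the time path, so it suffices to bound $\Re(\gamma(L)-\gamma(0))$. Let $x_1(t)\ge\dots\ge x_n(t)$ be the real parts of the zeros of $p_{\tau(t)}$; they are continuous in $t$. Fix $v>(\log n)/\delta$ and $\theta_0>\Re\gamma(0)+4n\delta$, and put $\theta(t)=\theta_0+vt$. For $0\le j\le n$, define
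\[
\Phi_j(t)=\sum_{k=1}^j(x_k(t)-\theta(t))+2\delta j^2,\qquad b_j(t)=\theta(t)-4\delta j.
\]
Call $j$ \emph{optimal} at time $t$ if it maximizes $\Phi_j(t)$.

\emph{Step 1: an optimal index gives a remote line.} Let $j$ be optimal. The inequality $\Phi_j\ge\Phi_{j-l}$ says that the mean of $x_{j-l+1},\dots,x_j$ is at least $b_j+2l\delta$. The inequality $\Phi_j\ge\Phi_{j+l}$ says that the mean of $x_{j+1},\dots,x_{j+l}$ is at most $b_j-2l\delta$. Hence
\begin{equation}\label{eq:gap}
x_{j+1-l}\ge b_j+2l\delta\quad(1\le l\le j),\qquad x_{j+l}\le b_j-2l\delta\quad(1\le l\le n-j).
\end{equation}
So fewer than $m/2$ of the $x_k$ lie at distance less than $m\delta$ from $b_j$ on each side. Every point of the line $\Re z=b_j$ is therefore $\delta$-remote.

\emph{Step 2: if $j<j'$ are both optimal at $t_0$, then $\Phi_{j'}-\Phi_j$ is strictly decreasing near $t_0$.} Label the zeros $z_k$ of $p_{\tau(t_0)}$ so that $\Re z_k=x_k$, and let $B=\{j+1,\dots,j'\}$. By \eqref{eq:gap}, the real parts of the zeros indexed by $B$ are separated from the others. Choose a contour enclosing exactly these zeros. The sum $\Sigma(\tau)$ of the enclosed zeros of $p_\tau$ is holomorphic near $\tau(t_0)$, and for $t$ near $t_0$,
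\[
\Phi_{j'}(t)-\Phi_j(t)=\Re\Sigma(\tau(t))-|B|vt+\text{const}.
\]
We differentiate $\Sigma=\frac1{2\pi i}\oint zp_\tau'/p_\tau\,dz$, integrate by parts, and use the identity $p_\tau''/(2p_\tau)=\sum_{k<l}(z-z_k)^{-1}(z-z_l)^{-1}$. This gives
\[
\Sigma'(\tau(t_0))=\frac1{2\pi i}\oint\frac{p_{\tau(t_0)}''}{2p_{\tau(t_0)}}\,dz=\sum_{k\in B}\sum_{l\notin B}\frac1{z_k-z_l},
\]
even when there are multiple zeros. For $k\in B$, \eqref{eq:gap} shows that both $x_{j+1-l}-x_k$ and $x_k-x_{j'+l}$ are at least $2(l+1)\delta$. Thus
\[
|\Sigma'(\tau(t_0))|\le|B|\sum_{l=1}^{n-1}\frac1{(l+1)\delta}\le|B|\frac{\log n}\delta<|B|v.
\]
Since the time path is $1$-Lipschitz, the claim follows.

\emph{Step 3: $\gamma$ stays behind the line.} Let $J(t)$ be the largest optimal index. An index that is optimal at a time close to $t_0$ is optimal at $t_0$. So $J(t)\le J(t_0)$ near $t_0$, and Step 2 gives $J(t)=J(t_0)$ for $t$ slightly less than $t_0$. The function
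\[
g(t)=b_{J(t)}(t)-\Re\gamma(t)
\]
is thus lower semicontinuous and left continuous. It is positive at $0$, and by Step 1 it never vanishes. If $g$ were not positive throughout, lower semicontinuity would give a first time $t_0>0$ with $g(t_0)\le0$, and left continuity would force $g(t_0)=0$. Hence $\Re\gamma(L)<\theta_0+vL$. We now let $v$ and $\theta_0$ decrease to their lower bounds.
\end{proof}

\begin{proof}[Proof of Point 1 of Theorem \ref{thm:det}]
A zero is never $\delta$-remote, so Lemma \ref{lem:barrier} applies for every $\delta>0$. Optimize over $\delta$.
\end{proof}

\subsection{The case of entire functions}

\begin{definition}
An entire function $f$ is \emph{$(K,R)$-regular} if
\[
|f(z)|\le e^{K(R^2+|z|^2)}\quad\text{for all }z,\qquad\max_{|z|\le R}|f(z)|\ge e^{-KR^2}.
\]
\end{definition}

\begin{proposition}\label{prop:local}
For each $K\ge1$ there is $c_K\in(0,1/2]$ with the following property. Let $R\ge2$, let $f$ be $(K,R)$-regular, and fix a time path of length $L\le c_K/\log R$ with $\tau(0)=0$. Then every branch $\gamma$ of $f$ on $[0,L]$ with $|\gamma(0)|\le R$ satisfies $|\gamma(t)|<2R$ for all $t$.
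\end{proposition}

\begin{proof}
Put $\Lambda=250$, $n=\lceil20K\Lambda^2R^2\rceil$, and $\delta=R/(8n)$. Choose $c_K$ so that $L\le c_K/\log R$ implies
\begin{equation}\label{eq:L}
16nL\log n<R^2.
\end{equation}
In particular, $nL\le R^2$ and $8K\Lambda^2L\le1$. If the conclusion fails, we may shorten the path so that $|\gamma|\le2R$ throughout and $|\gamma(L)|=2R$.

Let $p$ be the Taylor polynomial of $f$ of order $n$. Cauchy's estimates on the circle of radius $\Lambda|u|$ give $|f(u)-p(u)|\le\Lambda^{-n}e^{K(R^2+\Lambda^2|u|^2)}$. We insert this in \eqref{eq:gauss} and use $\int e^{x^2/4}d\nu=\sqrt2$ to get
\begin{equation}\label{eq:approx}
|f_\tau(z)-p_\tau(z)|\le\eps:=2\Lambda^{-n}e^{9K\Lambda^2R^2},\qquad|z|\le2R,\quad|\tau|\le L.
\end{equation}
Our choice of $n$ ensures that $3\cdot125^n\eps<e^{-KR^2}$. By regularity,
\begin{equation}\label{eq:plarge}
\max_{|z|\le R}|p(z)|>2\cdot125^n\eps.
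\end{equation}

Suppose that $y=\gamma(t)$ is $\delta$-remote for $p_\tau$, where $\tau=\tau(t)$. The $m$th closest zero of $p_\tau$ is at distance at least $m\delta$ from $y$, and $|p_\tau(y)|\le\eps$ by \eqref{eq:approx}. Using $n!\ge(n/e)^n$, we find that for all $u\in\C$,
\[
|p_\tau(u)|\le\eps\prod_{m=1}^n\Big(1+\frac{|u-y|}{m\delta}\Big)\le\eps e^n\Big(1+\frac{8|u-y|}R\Big)^n.
\]
If $u=z+x\sqrt\tau$ with $|z|\le R$, the quantity in the last parentheses is at most $25e^{|x|\sqrt L/R}$. Applying \eqref{eq:gauss} to $p=(p_\tau)_{-\tau}$ then gives
\[
|p(z)|\le\eps(25e)^n\cdot2e^{n^2L/(2R^2)}\le2(25e^{3/2})^n\eps\le2\cdot125^n\eps,
\]
which contradicts \eqref{eq:plarge}.

So $\gamma(t)$ is never $\delta$-remote for $p_{\tau(t)}$. Lemma \ref{lem:barrier} and \eqref{eq:L} now give
\[
R\le|\gamma(L)-\gamma(0)|\le\frac R2+\frac{8nL\log n}R<R,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Point 2 of Theorem \ref{thm:det}]
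By reversing the path, it suffices to extend branches forward. The functions $F_{\tau(t)}$ obey a uniform growth bound, and $\max_{|z|\le1}|F_{\tau(t)}(z)|$ is continuous and positive. Hence there is one $K$ such that $F_{\tau(t)}$ is $(K,R)$-regular for all $t$ and all $R\ge2$. By Proposition \ref{prop:local}, a branch needs time more than $c_K/(k\log2)$ to pass from $|z|=2^k$ to $|z|=2^{k+1}$. Since $\sum1/k=\infty$, every branch is bounded going forward.

Consider a branch on $[t_0,t_1)$. Its cluster set at $t_1$ is a nonempty connected subset of the discrete set $\cZ(F_{\tau(t_1)})$, so the branch extends continuously to $t_1$. If $t_1<L$, it extends further. Indeed, the nearby zeros are the roots of a monic polynomial with coefficients continuous in $t$, and over a real interval such roots can be labeled continuously \cite[Theorem II.5.2]{Kato}. A maximal extension therefore reaches $L$.
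\end{proof}

We end this section with the dimension count, a form of Bulinskaya's lemma \cite[Chapter 6]{AW}.

\begin{proposition}\label{prop:generic}
Let $F$ have type at most $\sigma$ and let $I=(-\frac1{2\sigma},\frac1{2\sigma})$. For Lebesgue almost every $(c_0,c_1)\in\C^2$, the function $H=F+c_0+c_1z$ has the following property. For all $\tau\in I$, the zeros of $H_\tau$ are simple, and they are listed by real analytic functions on $I$.
\end{proposition}

\begin{proof}
We have $H_\tau=F_\tau+c_0+c_1z$. If $z$ is a multiple zero of $H_\tau$, then
\[
(c_0,c_1)=\big(zF_\tau'(z)-F_\tau(z),\,-F_\tau'(z)\big).
\]
Such points form a smooth image of the three-dimensional set $\C\times I$, which is null in $\C^2$. For all other $(c_0,c_1)$, the implicit function theorem shows that branches are locally unique and real analytic. By Theorem \ref{thm:det}, the branch through any zero of any $H_\tau$ extends to all of $I$.
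\end{proof}

\section{Connection to the diagonal subgroup of $SL(2;\R)$}

From now on, branches are taken along the real axis and parametrized by $\tau$. We change variables so that the critical time $\tau=1$ moves to infinity.

\subsection{Normalized branches}

Let $\cE$ be the space of entire functions of type at most $1/2$, with the norms $\sup_z|F(z)|e^{-(1/2+\eps)|z|^2}$, $\eps>0$. Taylor series converge in $\cE$, by Cauchy's estimates. Under \eqref{eq:moments} we have $|\xi_n|\le\sqrt n$ eventually, so our random series belong to $\cE$ almost surely. Define
\[
U_s=V_{\tanh s},\qquad(T_aF)(z)=e^{-|a|^2/2+\bar az}F(z-a).
\]
These operators are unitary on the Segal--Bargmann space, which has orthonormal basis $\{e_n\}$, and they preserve the law of the GAF. The product $T_aT_b$ is a unimodular multiple of $T_{a+b}$, and
\begin{equation}\label{eq:group}
U_sU_h=U_{s+h},\qquad U_sT_a=T_{A_sa}U_s.
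\end{equation}
See \cite[Sections 3, 4 and Appendix A]{HHJK} and \cite[Chapter 4]{Folland}. The second identity is also a direct consequence of
\[
(T_aF)_\tau(z)=e^{-(|a|^2+\tau\bar a^2)/2+\bar az}F_\tau(z-a-\tau\bar a).
\]
Taking absolute values in the integral formula for $V_\tau$ in \cite[Proposition 4.1]{HHJK} gives, for $\tau=\tanh s$,
\[
|U_sF(z)|e^{-|z|^2/2}\le\int_\C e^{-(1-|\tau|)|z-A_su|^2/2}\,|F(u)|e^{-|u|^2/2}\,du.
\]
Thus $U_s$, like $T_a$, is continuous on $\cE$, and \eqref{eq:group} holds on all of $\cE$. For $|\omega|=1$, the operators $V_{\omega\tanh s}$ are conjugate to $U_s$ by a rotation, so they too form a one-parameter group.

If $z$ is a branch of $F\in\cE$ on $(-1,1)$, we call
\[
w(s)=z(\tanh s)\cosh s,\qquad s\in\R,
\]
a \emph{normalized branch}; it is a zero of $U_sF$. By \eqref{eq:group},
\begin{equation}\label{eq:shift}
h\mapsto w(s+h)+A_hb\quad\text{is a normalized branch of }T_bU_sF.
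\end{equation}
Negative times reduce to positive ones, because
\begin{equation}\label{eq:flip}
\tau\mapsto-iz(-\tau)\quad\text{is a branch of }F(i\,\cdot).
\end{equation}
We measure the failure of $w$ to follow the linear flow by
\[
\Delta_k=\max_{0\le h\le1}|w(k+h)-A_hw(k)|,\qquad k=0,1,2,\dots
\]

\subsection{One unit of time}

For $R\ge2$, let $m(R)=\lceil(\log R)/c_2\rceil$, where $c_2$ comes from Proposition \ref{prop:local} with $K=2$.

\begin{lemma}\label{lem:coef}
Let $R\ge2$ and $f=\sum_n\beta_ne_n$. If $|\beta_n|\le(n+1)e^{R^2}$ for all $n$ and $\max_{n\le R^2}|\beta_n|\ge e^{-2R^2}$, then $f$ is $(2,R)$-regular.
\end{lemma}

\begin{proof}
Since $\sum(n+1)^22^{-n}=12$, the Cauchy--Schwarz inequality gives $|f(z)|\le\sqrt{12}\,e^{R^2+|z|^2}$. For $n\le R^2$ we have $R^n\ge\sqrt{n!}$, so $|\beta_n|\le\max_{|z|\le R}|f(z)|$ by Cauchy's estimates.
\end{proof}

\begin{lemma}\label{lem:step}
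Let $w$ be a normalized branch of $F\in\cE$, let $R\ge2$, and let $1\le j\le m=m(R)$. Suppose that for each $s=k+l/m$ with $0\le l<j$, there is $b\in\C$ with $|w(s)-b|\le1$ such that $T_{-b}U_sF$ is $(2,R)$-regular. Then
\[
|w(k+h)-A_hw(k)|\le14mR,\qquad0\le h\le j/m.
\]
\end{lemma}

\begin{proof}
Fix such $s$ and $b$ and let $0\le h\le1/m$, so that $h<3/4$. By \eqref{eq:shift} and Proposition \ref{prop:local}, $|w(s+h)-A_hb|\le2R\cosh h\le3R$. Hence $|w(s+h)-A_hw(s)|\le5R$. We now telescope over at most $m$ steps, using $\|A_h\|\le e$ for $0\le h\le1$.
\end{proof}

\subsection{Approach to the critical time}

The next lemma is the usual shadowing argument for a hyperbolic linear map.

\begin{lemma}\label{lem:shadow}
Let $z$ be a branch with $z(0)=a$, and suppose that $S=\sum_{l\ge0}e^{-l}\Delta_l$ is finite. Then there is a real number $X$ such that for $s\ge0$, $\tau=\tanh s$, and $k=\lfloor s\rfloor$,
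\begin{equation}\label{eq:shadow}
|z(\tau)-a-\tau\bar a-(1+\tau)X|\le6e^{-k}\sum_{l\ge0}e^{-|l-k|}\Delta_l.
\end{equation}
Moreover, $z(\tau)$ has a real limit as $\tau\uparrow1$, and $|z(\tau)-a-\tau\bar a|\le7S$ on $[0,1]$.
\end{lemma}

\begin{proof}
Subtracting $A_sa$ from $w(s)$ does not change the $\Delta_l$, so we may take $a=0$. Put $d_l=w(l+1)-A_1w(l)$ and $X=\sum_{l\ge0}e^{-1-l}\Re d_l$, so that $|d_l|\le\Delta_l$ and $|X|\le S/e$. Since $w(k)=\sum_{l<k}A_{k-1-l}d_l$, we have
\[
A_{s-k}w(k)-e^sX=-\sum_{l\ge k}e^{s-1-l}\Re d_l+i\sum_{l<k}e^{1+l-s}\Im d_l.
\]
Therefore $|w(s)-e^sX|\le e\sum_le^{-|l-k|}\Delta_l$. Dividing by $\cosh s\ge e^k/2$ gives \eqref{eq:shadow}. Finally, $e^{-k-|l-k|}\le e^{-l}$, so the right-hand side of \eqref{eq:shadow} is at most $6S$ and tends to $0$ by dominated convergence.
\end{proof}

\section{Gaussian analytic function undergoing the heat flow}

In this section, we prove Theorems \ref{thm:main} and \ref{thm:tagged}. Point 1 of Theorem \ref{thm:main} follows at once from Proposition \ref{prop:generic}, after conditioning on $\xi_2,\xi_3,\dots$

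\subsection{Invariance seen from a moving zero}

Recall that $G^0=\sum_{n\ge1}\xi_ne_n$. Let $\widehat G$ be the same series with $\xi_1$ replaced by an independent variable with density $\pi^{-1}|u|^2e^{-|u|^2}$. The laws of $G^0$ and $\widehat G$ are equivalent, and $\widehat G$ is the Palm version of $G$. That is, for measurable $\Psi\ge0$,
\begin{equation}\label{eq:campbell}
\E\sum_{a\in\cZ(G)}\Psi(a,T_{-a}G)=\frac1\pi\int_\C\E\Psi(a,\widehat G)\,da.
\end{equation}
To see this, condition on $G^0$ and apply the area formula to the map $a\mapsto\xi_0=-G^0(a)$. This gives the Kac--Rice expression
\[
\int_\C\pi^{-1}e^{-|a|^2}\,\E\big[\Psi(a,T_{-a}G)\,|G'(a)|^2\bigm|G(a)=0\big]\,da.
\]
Given $G(a)=0$, the function $T_{-a}G$ has the law of $G^0$, and its derivative at $0$ is $e^{-|a|^2/2}G'(a)$. This proves \eqref{eq:campbell}.

Let $\cE_0$ be the set of $F\in\cE\setminus\{0\}$ for which $F_\tau$ has only simple zeros for all $\tau\in(-1,1)$. This set is invariant under $T_a$ and $U_s$, and it contains $G$ almost surely. By \eqref{eq:campbell}, it also contains $\widehat G$, and hence $G^0$, almost surely. As in Proposition \ref{prop:generic}, the branches of a function in $\cE_0$ are unique, global, and real analytic. Since $G^a\eqd T_aG^0$ \cite[Lemma 3.7]{HHJK}, it follows that $z^a$ is real analytic on $(-1,1)$, as conjectured. By \eqref{eq:shift}, the identity \eqref{eq:oldline} holds between processes on $(-1,1)$.

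For $F\in\cE_0$ with $F(0)=0$, let $w_F$ be the normalized branch starting at $0$, and set
\[
\Theta_sF=T_{-w_F(s)}U_sF.
\]

\begin{theorem}\label{thm:palm}
For every $s\in\R$, we have $\Theta_s\widehat G\eqd\widehat G$.
\end{theorem}

\begin{proof}
We use the mass transport argument for bijective point shifts; compare \cite{HL}. Both laws are invariant under multiplication by unimodular constants, so it suffices to test them on functionals $\Phi\ge0$ with the same invariance. Following a normalized branch for time $s$ defines a bijection $a\mapsto b$ from $\cZ(G)$ to $\cZ(U_sG)$. By \eqref{eq:group} and \eqref{eq:shift}, $T_{-b}U_sG$ is a unimodular multiple of $\Theta_sT_{-a}G$, and
\[
a=A_{-s}b+w_{T_{-b}U_sG}(-s).
\]
Let $Q$ be the unit square. We apply \eqref{eq:campbell} first to $G$ and then to the GAF $U_sG$:
\begin{align*}
\frac1\pi\E\Phi(\Theta_s\widehat G)
&=\E\sum_{a\in\cZ(G)}1_Q(a)\Phi(\Theta_sT_{-a}G)\\
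&=\E\sum_{b\in\cZ(U_sG)}1_Q\big(A_{-s}b+w_{T_{-b}U_sG}(-s)\big)\Phi(T_{-b}U_sG)\\
&=\frac1\pi\E\Big[\Phi(\widehat G)\int_\C1_Q\big(A_{-s}b+w_{\widehat G}(-s)\big)\,db\Big].
\end{align*}
The last integral equals $1$, because $A_{-s}$ preserves area.
\end{proof}

\subsection{The evolution of individual zeros}

Let $z$ be the branch of $\widehat G$ that starts at $0$, with associated quantities $w$, $\Delta_k$, and $S$. Below, $c$ and $C$ are positive constants that may change from line to line.

For $R\ge2$ there are at least $R^2/2$ indices $n$ with $2\le n\le R^2$, and each satisfies $\P(|\xi_n|<e^{-2R^2})\le e^{-4R^2}$. The upper bounds in Lemma \ref{lem:coef} fail with probability at most $C\exp(-e^{R^2})$. Thus $\widehat G$ is $(2,R)$-regular outside an event of probability $Ce^{-R^4}$. By Theorem \ref{thm:palm}, the same is true of $T_{-w(s)}U_s\widehat G$ for each $s$. Lemma \ref{lem:step} gives $\P(\Delta_k>14m(R)R)\le Cm(R)e^{-R^4}$. Consequently, uniformly in $k$,
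\begin{equation}\label{eq:tail}
\P(\Delta_k>r)\le Ce^{-c(r/\log r)^4},\qquad r\ge3.
\end{equation}
Since $\P(S>3r)\le\sum_l\P(\Delta_l>re^{l/2})$, the variable $S$ satisfies a bound of the same form.

The law of $\widehat G$ is rotation invariant, so \eqref{eq:flip} takes care of negative times. Lemma \ref{lem:shadow} now shows that almost surely $z$ extends continuously to $[-1,1]$, with $z(1)\in\R$ and $z(-1)\in i\R$, and that
\begin{equation}\label{eq:tailz}
\P\Big(\max_{-1\le\tau\le1}|z(\tau)|>r\Big)\le Ce^{-c(r/\log r)^4},\qquad r\ge3.
\end{equation}
Let $\zeta(\widehat G)=(z(1)+z(-1))/2$.

\begin{proof}[Proof of Points 2 and 3 of Theorem \ref{thm:main}]
The branch of $G$ from $a$ equals $a+\tau\bar a$ plus the branch of $T_{-a}G$ from $0$. By \eqref{eq:campbell}, the expected number of branches violating Point 2 is zero. The same formula shows that the expected number of $\zeta_j$ in a Borel set $B$ is $\pi^{-1}\int\P(a+\zeta(\widehat G)\in B)\,da=|B|/\pi$.

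In terms of the normalized branches $w_j$, we have
\begin{equation}\label{eq:zeta}
\zeta_j=\lim_{h\to\infty}e^{-h}\big(w_j(h)+w_j(-h)\big),\qquad\eta_j(h)=w_j(h)-A_h\zeta_j.
\end{equation}
Here $e^{-h}w_j(h)$ has a real limit and $e^{-h}w_j(-h)$ has an imaginary one. By \eqref{eq:shift}, replacing $G$ by $T_bU_sG$ therefore replaces $(\zeta_j,\eta_j)$ by $(A_s\zeta_j+b,\eta_j(s+\cdot))$. Since $T_bU_sG$ is a GAF, \eqref{eq:inv} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tagged}]
The law of $\widehat G$ has density $|\xi_1|^2$ with respect to that of $G^0$. For any measurable set $B$ and $\lambda>0$, we thus have $\P(G^0\in B)\le\lambda+\lambda^{-1}\P(\widehat G\in B)$, and so
\[
\P(G^0\in B)\le2\,\P(\widehat G\in B)^{1/2}.
\]
This completes the proof of Point 1, and with \eqref{eq:tailz} it gives the upper bound in Point 2.

For Point 3, it suffices to consider the branch $z$ of $\widehat G$. By \eqref{eq:tail} and the Borel--Cantelli lemma, $\Delta_k=O((\log k)^{1/4+\eps})$ almost surely. Since $z(1)=2X$ and $e^{-k}$ is comparable to $\sqrt{1-\tau}$, the stated rate follows from \eqref{eq:shadow}. Next, define $\eta$ from $z$ by \eqref{eq:bridge}. By \eqref{eq:shift} and \eqref{eq:zeta}, $\eta(s)=-\zeta(\Theta_s\widehat G)$, which has the law of $-\zeta(\widehat G)$ for every $s$. Hence
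\[
\frac{z(\tau)-z(1)}{\sqrt{1-\tau^2}}=\eta(s)-\sqrt{\frac{1-\tau}{1+\tau}}\;\overline{\zeta(\widehat G)}
\]
converges in distribution to $-\zeta(\widehat G)$. If this limit were almost surely zero, then $\eta$ and $z$ would vanish identically. That is impossible, since $z'(0)=\widehat G''(0)/(2\widehat G'(0))\ne0$ almost surely.

It remains to prove the lower bound in Point 2. As for the hole probability \cite{ST}, we prescribe about $r^2$ coefficients. Let $v=16r$ and
\[
f(z)=e^{-v^2}ze^{vz}=\sum_{n\ge1}\alpha_ne_n(z),\qquad f_\tau(z)=e^{-v^2}(z-v\tau)e^{vz-v^2\tau/2}.
\]
Then $\sum|\alpha_n|^2=(1+v^2)e^{-v^2}\le1$. Put $\eps=e^{-5v^2}$, and consider the event that $|\xi_n-\alpha_n|\le\eps2^{n/4}$ for all $n\ge1$. There are $O(v^2)$ indices with $\eps2^{n/4}\le2$, and each contributes a factor of at least $c\eps^2$ to its probability. The remaining indices together contribute at least $c$. So the event has probability at least $e^{-Cr^4}$.

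Let $0\le\tau\le1/8$ and $|z-v\tau|=1$. Then $|z|\le v$ and $|f_\tau(z)|\ge e^{-2v^2}$. From $|e_n(u)|\le2^{-n/2}e^{|u|^2}$ and \eqref{eq:gauss}, we get $|(e_n)_\tau(z)|\le\sqrt2\,2^{-n/2}e^{2v^2}$. On our event, therefore,
\[
|G^0_\tau(z)-f_\tau(z)|\le8e^{-3v^2}<|f_\tau(z)|.
\]
So $z^0(\tau)$ never meets the moving circle $|z-v\tau|=1$. It starts at the center, and hence $|z^0(1/8)|>2r-1>r$.
\end{proof}

\section{General coefficients}

In this section, $F=\sum\xi_ne_n$ satisfies \eqref{eq:moments}, and we prove Theorem \ref{thm:gen}. Since Theorem \ref{thm:palm} is no longer available, we use a union bound over space and time.

\subsection{The evolution of individual zeros}

We need the geometric Brascamp--Lieb inequality \cite{Barthe} in Gaussian form. Let $P_n$ be finitely many orthogonal projections of a Euclidean space, and let $\lambda_n>0$ satisfy $\sum\lambda_nP_n\le I$. If $g$ is a centered isotropic Gaussian vector and $f_n\ge0$, then
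\begin{equation}\label{eq:BL}
\E\prod_nf_n(P_ng)^{\lambda_n}\le\prod_n\big(\E f_n(P_ng)\big)^{\lambda_n}.
\end{equation}
(The usual hypothesis is $\sum\lambda_nP_n=I$, which we can arrange by adding factors with $f_n=1$.) The use of this inequality for small ball estimates follows Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:smallball}
There are $c,C>0$, depending only on the law of $\xi_0$, with the following property. If $W$ is a product of rotations and operators $T_a$ and $U_s$, and $R\ge2$, then $WF$ is $(2,R)$-regular with probability at least $1-Ce^{-cR^2}$.
\end{lemma}

\begin{proof}
We have $WF=\sum\beta_le_l$, where $\beta_l=\sum_nM_{ln}\xi_n$ and $M$ is unitary. Since $\E|\beta_l|^2=1$, the upper bounds in Lemma \ref{lem:coef} fail with probability at most $2e^{-2R^2}$.

Let $d=\lfloor R^2\rfloor+1$, $\beta=(\beta_l)_{l<d}$, $M_n=(M_{ln})_{l<d}\in\C^d$, and $\lambda_n=|M_n|^2\le1$. We discard the $n$ with $\lambda_n=0$. If $P_n$ is the projection onto $\C M_n$, then $\sum\lambda_nP_n=I$ and $\sum\lambda_n=d$. Put $\phi(u)=\E e^{2i\Re(u\xi_0)}$, and let $g$ be an independent standard complex Gaussian vector in $\C^d$. Applying \eqref{eq:BL} to finitely many factors and passing to the limit gives
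\[
\E e^{-|\beta|^2}=\E e^{2i\Re\langle\beta,g\rangle}\le\E\prod_n|\phi(\langle M_n,g\rangle)|\le\varrho^d,\qquad
\varrho=\sup_{0<\lambda\le1}\E|\phi(\sqrt\lambda\,g_1)|^{1/\lambda}.
\]
The last expectation is continuous in $\lambda$, and it is less than $1$ because $\xi_0$ is not constant. As $\lambda\to0$, it tends to $\E\exp\big(-2\E[(\Re(g_1\xi_0))^2\mid g_1]\big)<1$. Hence $\varrho<1$. If the lower bound in Lemma \ref{lem:coef} fails, then $|\beta|\le1$, and this has probability at most $e\varrho^d$.
\end{proof}

\begin{proof}[Proof of Point 1 of Theorem \ref{thm:gen}]
For large integers $N$, let $R_N=\sqrt{(6/c)\log N}$, with $c$ as in Lemma \ref{lem:smallball}, and let $m_N=m(R_N)$. Consider the event that $T_{-b}U_sF$ is $(2,R_N)$-regular for all $b\in\mathbb Z+i\mathbb Z$ with $|b|\le5N$ and all $s\in m_N^{-1}\mathbb Z\cap[0,N]$. It fails with probability $O(m_NN^{-3})$. Almost surely, then, it holds for all $N\ge N_*$. We may also assume that $14m_NR_N\le N$ for these $N$.

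Let $w$ be a normalized branch, and suppose that $N\ge N_*$, $k+1\le N$, and $|w(k)|\le N$. We apply Lemma \ref{lem:step} for $j=1,\dots,m_N$ in turn. At each stage, it gives $|w(k+j/m_N)|\le eN+N\le4N$, so an admissible lattice point $b$ exists for the next stage. We conclude that
\[
\Delta_k\le14m_NR_N\le C\psi(N),\qquad|w(k+1)|\le4N.
\]
Starting from $N_0=\max(N_*,\lceil|w(0)|\rceil)$ and taking $N=4^kN_0$ at step $k$, we obtain
\[
\Delta_k\le C\psi(4^kN_0)\le C(1+k)^2\psi(N_0).
\]
Thus $S\le C\psi(N_0)$, and Lemma \ref{lem:shadow} gives the claim on $[0,1]$. The same argument applies to $F(i\,\cdot)$ and gives the claim on $[-1,0]$, by \eqref{eq:flip}. The assertion about coefficients with a density follows from Proposition \ref{prop:generic}.
\end{proof}

\subsection{The limit at the critical time}

\begin{proof}[Proof of Point 2 of Theorem \ref{thm:gen}]
Write $\kappa=\sqrt{1-|\tau|^2}$. By unitarity, $V_\tau F=\sum\xi_nV_\tau e_n$ has covariance $e^{z\bar u}$. By Cauchy's estimates and Montel's theorem, these random functions form a tight family. Mehler's formula \cite[Example 2.10]{HHJK} gives
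\begin{equation}\label{eq:pseudo}
\begin{split}
\E[V_\tau F(z)V_\tau F(u)]=\frac{\kappa\,\E\xi_0^2}{\sqrt{1-\tau^2}}\exp\Big\{&\frac{\bar\tau}2(z^2+u^2)\\
&+\frac{\kappa^2}{1-\tau^2}\Big(zu-\frac\tau2(z^2+u^2)\Big)\Big\}.
\end{split}
\end{equation}
This equals $e^{zu}\,\E\xi_0^2$ for real $\tau$, and it tends to $0$ as $\tau\to\omega\ne\pm1$. By Lindeberg's theorem, it remains to show that $\sup_n|V_\tau e_n(z)|\to0$ as $|\tau|\to1$.

The coefficient of $u^n$ in $e^{uy-\tau u^2/2}$ is $(e_n)_\tau(y)/\sqrt{n!}$. For $n\ge1$ and $|\tau|\ge1/2$, we integrate over $|u|=\sqrt n$ and use Stirling's formula:
\begin{align*}
|(e_n)_\tau(\kappa z)|&\le Cn^{1/4}e^{-n/2+\sqrt n\kappa|z|}\int_0^{2\pi}e^{n|\tau|\cos(2\theta)/2}\,d\theta\\
&\le Cn^{-1/4}e^{\sqrt n\kappa|z|-(1-|\tau|)n/2}\le Ce^{|z|^2}.
\end{align*}
The last bound is trivial for $n=0$. Hence $\sup_n|V_\tau e_n(z)|\le C\kappa^{1/2}e^{3|z|^2/2}$, which tends to $0$. The zeros converge by Hurwitz's theorem.
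\end{proof}

\subsection{The converse to the invariance theorem}

\begin{proof}[Proof of Point 3 of Theorem \ref{thm:gen}]
Suppose $\xi_0$ is Gaussian and either $\tau$ is real or $\E\xi_0^2=0$. By \eqref{eq:pseudo}, the centered Gaussian processes $V_\tau F$ and $F$ have the same second moments, and so the same law.

Conversely, suppose $\cZ(V_\tau F)\eqd\cZ(F)$. We can couple $F$ with a copy $\widetilde F$ so that $\cZ(V_\tau F)=\cZ(\widetilde F)$. By Hadamard's theorem, $V_\tau F=e^q\widetilde F$ for a random polynomial $q$ of degree at most $2$.

We claim that $q$ is almost surely constant. If not, there is an eighth root of unity $\alpha$ such that $\Re q(t\alpha)\to\infty$ as $t\to\infty$ with positive probability. Now $\max_nt^{2n}e^{-t^2}/n!\to0$. By Lindeberg's theorem, every limit law of $e^{-t^2/2}\widetilde F(t\alpha)$ is a centered Gaussian of total variance $1$, and so has no atom at $0$. It follows that $e^{-t^2/2}V_\tau F(t\alpha)$ is not tight. This is a contradiction, since its second absolute moment is $1$.

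Thus $V_\tau F$ and $F$ have the same law modulo nonzero scalars. Since $V_\tau$ is linear, the same holds for $V_\tau^kF$ and $F$ for all $k$. If $\tau=\omega\tanh s$ with $s>0$ and $|\omega|=1$, then $V_\tau^k=V_{\omega\tanh ks}$. By Point 2, $V_\tau^kF$ converges in distribution to a series $H=\sum g_ne_n$ with i.i.d.\ centered Gaussian coefficients, and $H$ is a GAF if $\tau$ is not real. Since $H(0)\ne0$ almost surely, we deduce that $F(0)\ne0$ almost surely and that $F/F(0)\eqd H/H(0)$.

We can therefore couple the coefficients so that $\xi_n=Yg_n$ for all $n$, with a single random scalar $Y$. Almost surely, the empirical distributions of $(\xi_n)$ and $(g_n)$ converge to the laws of $\xi_0$ and $g_0$. Fixing one such outcome shows that $\xi_0\eqd yg_0$ for a constant $y$. So $\xi_0$ is Gaussian, and $\E\xi_0^2=0$ if $\tau$ is not real.
\end{proof}

\end{document}
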